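\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\U}{\mathcal U}

\title{A note on equationality in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, there is an $\omega$-stable theory which is equational in $n$ variables, but not in $n+1$ variables. It is moreover a reduct of an equational theory.
\end{abstract}
\maketitle

Shelah showed that stability and NIP can be tested on formulas $\phi(x;\bar y)$ with $x$ a single variable, and Simon \cite{Sim21} showed that $\bar y$ can be a single variable too once parameters are allowed. The first reduction also holds for NSOP, NTP$_2$, NSOP$_1$ and many other dividing lines (see \cite{Joh25,Che14,Ram19,Kim26}). Whether it holds for equationality, Srour's Noetherian strengthening of stability \cite{PS84,Sro88}, is a long-standing question. Another one is whether equationality passes to reducts; see \cite{Jun00,MPZ20,CM25} for these problems. We answer both negatively, and show that no fixed number of variables is enough.

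A formula $\phi(\bar x;\bar y)$ is an \emph{equation} if no model contains a sequence $(\bar a_i,\bar b_i:i<\omega)$ with $\phi(\bar a_i;\bar b_j)$ true for all $i<j$ and false for $i=j$. Equivalently, finite intersections of its instances satisfy the descending chain condition. The NIP counterpart, due to Chernikov and Mennen \cite{CM25}, is weaker: $\phi$ is a \emph{semi-equation} if there is no sequence with $\phi(\bar a_i;\bar b_j)\iff i\neq j$. A theory is \emph{$n$-equational} if every definable set in $n$ variables is a Boolean combination of instances of equations. It is \emph{equational} if this holds for all $n$.

\begin{thm*}
For every $n\geq 1$, there is a complete one-sorted $\omega$-stable theory $T_n$ such that:
\begin{enumerate}
\item $T_n$ is $n$-equational;
\item $T_n$ is not $(n+1)$-equational; in fact some definable set in $n+1$ variables is not a Boolean combination of instances of semi-equations;
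\item $T_n$ is a reduct of an equational theory.
\end{enumerate}
\end{thm*}

We start from the idea behind the non-equational theory of Hrushovski and Srour \cite{HS89}, which is a colouring of the free pseudospace (see \cite{BP00,MPZ21}). We erase the colours and remember them only as a rule for transporting orientations between finite sets placed above the points and planes. Those sets have $n+2$ elements, so that $n$ variables cannot detect an orientation. For (3) we direct the edges of a tree, an idea which Evans \cite{Eva03} used to obtain ample reducts of trivial theories. The proof does not rely on results from these papers.

\bigskip
We begin with the uncoloured geometry and show that it is equational.

The language $L_0$ has three sorts: \emph{vertices}, \emph{lines} and \emph{marks}. Two unary predicates divide the vertices into \emph{points} and \emph{planes}. Three unary functions assign to each mark a line, a point and a plane; the last two are the \emph{ends} of the mark. A vertex \emph{lies on} a line if it is an end of one of its marks, and we then also say that the line contains it. A \emph{flag} is a pair $(a,c)$ of a point and a plane lying on a common line $\ell$. It is \emph{marked} on $\ell$ if $a$ and $c$ are the ends of a single mark of $\ell$, and \emph{unmarked} on $\ell$ otherwise. For an $L_0$-structure $A$, let $G(A)$ be the incidence graph between lines and flags, all computed in $A$.

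Take one line having countably many marks, with pairwise distinct ends. Repeatedly attach new such lines at the existing flags, each new line having only new vertices apart from the two in the flag. This yields a countable structure $N_0$ with the following properties.
\begin{itemize}
\item[(G1)] Every line has infinitely many marks, no two of which share an end. Every vertex lies on a line.
\item[(G2)] Every flag is marked on infinitely many lines and unmarked on infinitely many lines.
\item[(G3)] The graph $G(N_0)$ has no cycles. If the first and last nodes of a path contain a vertex $z$, then all its nodes do.
\end{itemize}
The graph $G(N_0)$ is a tree, and the nodes containing $z$ form a subtree $S(z)$ of infinite diameter. For $z\neq z'$, the subtree $S(z)\cap S(z')$ has at most one flag, so it meets any path in at most three nodes.

Let $\U_0$ be a monster model of $T_0=\Th(N_0)$. It satisfies (G1)--(G3), so $G=G(\U_0)$ is a forest. We call its components \emph{blocks}; the block of a mark is that of its line. Let $H$ be the bipartite graph whose nodes are the vertices and the blocks, a vertex being joined to a block if it lies on one of its lines.

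\begin{lemma}\label{lem:forest}
The graph $H$ is a forest. If $A\subseteq \U_0$ is small, then every vertex is adjacent to a block with no line in $A$, and some component of $H$ involves no vertex or line of $A$.
\end{lemma}
\begin{proof}
Suppose that $z_0,K_0,z_1,\ldots,K_{r-1},z_r=z_0$ is a cycle, with $r\geq 2$. Choose in each $K_i$ a path $\gamma_i$ from a line containing $z_i$ to a line containing $z_{i+1}$. Let $s$ be the total number of nodes of these paths. The first line $\ell$ of $\gamma_0$ and the last line $\ell'$ of $\gamma_{r-1}$ are in different blocks, so they are not joined by a path with at most $s+3r$ nodes. By elementarity, $N_0$ also has distinct vertices $z_0,\ldots,z_{r-1}$ and paths $\gamma_i$, of the same lengths, with this property. There, the path from $\ell$ to $\ell'$ lies both in $S(z_0)$ and in the connected set
\[\gamma_0\cup S(z_1)\cup\gamma_1\cup\cdots\cup S(z_{r-1})\cup\gamma_{r-1}.\]
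Hence it has at most $s+3r$ nodes, a contradiction.

Every vertex lies on lines arbitrarily far in $G$ from finitely many given lines, since this is true in $N_0$. Saturation gives the required block. In particular, $H$ has arbitrarily long paths. Now two vertices are in the same component of $H$ if and only if, for some $k$, they are linked by a chain of at most $k$ flags, consecutive ones sharing a vertex. For fixed $k$, this condition is definable and bounds the distance in $H$ by $2k$. So saturation also gives the required component.
\end{proof}

If $A$ is a substructure of $\U_0$, then $G(A)$ is a subgraph of $G$. Define a subgraph $H(A)$ of $H$ as follows. Its nodes are the vertices of $A$ and the blocks of the lines of $A$, and $z$ is joined to $K$ if $z$ is an end of a mark of $A$ with block $K$. We say that $A$ is \emph{convex} if each component of $G$ contains at most one component of $G(A)$, and each component of $H$ contains at most one component of $H(A)$. In that case any path between two nodes of $G(A)$, or of $H(A)$, belongs to that subgraph, edges included. Elementary substructures are convex, since the existence of a path in $G$, or of a chain of flags, of a given length is first order.

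\begin{lemma}\label{lem:convex}
Let $A$ be convex and let $z\in A$ be a vertex lying on a line $\ell$ of $\U_0$.
\begin{enumerate}
\item[(i)] If $\ell\in A$, then the mark of $\ell$ with end $z$ is in $A$.
\item[(ii)] If $\ell\notin A$ and a flag $e$ of $A$ lies on $\ell$, then $z$ belongs to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the block $K$ of $\ell$ is a node of $H(A)$. It is adjacent to $z$ in $H$, hence in $H(A)$. So $z$ is an end of a mark of $A$ whose line $\ell'$ is in $K$. All nodes of the path $\gamma$ from $\ell$ to $\ell'$ contain $z$. In (i), either $\ell=\ell'$ or the first edge of $\gamma$ is in $G(A)$, and the conclusion follows either way. In (ii), if $z$ is not in $e$, then $e$ followed by $\gamma$ is a path between nodes of $G(A)$ which passes through $\ell$. This is impossible.
\end{proof}

We will enlarge a convex set $A$ by the following \emph{steps}, each time passing to the generated substructure.
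\begin{itemize}
\item[(a)] Add a vertex whose component is disjoint from $H(A)$.
\item[(b)] Given a vertex $z\in A$, add a mark with end $z$ whose block is not in $H(A)$.
\item[(c)] Given a line $\ell\in A$, add a mark of $\ell$ which is not in $A$.
\item[(d)] Given a flag $e$ of $A$, choose a line outside $A$ on which $e$ lies, and add its marks (one or two) that have an end in $e$.
\end{itemize}
The \emph{cost} of a step is $(1,0,0)$ in case (a), $(0,1,0)$ in case (b), and $(0,0,k)$ in cases (c) and (d), where $k$ is the number of marks added. Costs are added coordinatewise and compared lexicographically. The \emph{kind} of a step consists of its letter, its cost, the given $z$, $\ell$ or $e$, and in case (a), whether the vertex is a point or a plane.

A \emph{pp formula} is an existentially quantified conjunction of atomic $L_0$-formulas. Such formulas are always evaluated in $\U_0$.

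\begin{lemma}\label{lem:steps}
Let $A$ be small and convex.
\begin{enumerate}
\item[(i)] Steps of all kinds can be performed. The result is convex, and is determined up to isomorphism over $A$ by the kind of the step.
\item[(ii)] Any element can be added in finitely many steps. Steps {\rm(b)--(d)} suffice for a vertex whose component meets $H(A)$, and steps {\rm(c), (d)} suffice for a mark whose block is in $H(A)$.
\item[(iii)] Any isomorphism from $A$ onto a convex set is elementary.
\item[(iv)] Any homomorphism $f:A\to\U_0$ preserves pp formulas.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Existence follows from Lemma \ref{lem:forest}, (G1), (G2) and saturation. In each of the two graphs, the new nodes are either connected to old ones, or form a connected set in a component not met before. So the result is convex. Next, the lines and ends of the added marks are outside $A$, except for the given $z$, $\ell$ or vertices of $e$. In (c) and (d), this is Lemma \ref{lem:convex}. In (b), if the other end were in $A$, then the new block would lie on a path between two nodes of $H(A)$. Together with (G1), this determines the isomorphism type.

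(ii) If the block of a mark $m$ is in $H(A)$, follow the path in $G$ from a line of $A$ to the line of $m$. Each flag on the way is obtained by at most two steps (c), and each missing line by a step (d). Then add $m$ by (c) if necessary. To reach a vertex whose component meets $H(A)$, follow the path to it in $H$. Enter each missing block by (b), and then add a mark of that block having the next vertex as an end. To reach any other vertex, use (a). Finally, an arbitrary mark is obtained by adding one of its ends and then using either (b) or the first case, and a line is obtained by adding one of its marks.

(iii) By (i) and (ii), isomorphisms between small convex sets form a back-and-forth system.

(iv) By (ii), it is enough to extend $f$ along one step, as we can then extend it to any finite set of witnesses. In (a), send the new vertex to any point or plane, as appropriate. In (b) and (c), send the new mark to any mark with end $f(z)$, respectively with line $f(\ell)$. In (d), $f(e)$ is a flag, and (G2) provides a line on which it is marked, or unmarked, as required. No conflict arises, since all other elements added are outside $A$.
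\end{proof}

\begin{lemma}\label{lem:equation}
Every pp formula $\phi(\bar x;\bar y)$ is an equation.
\end{lemma}
\begin{proof}
Suppose not. Add Skolem functions and extract an indiscernible sequence $(\bar a_i\bar b_i:i<\omega+2)$ such that $\phi(\bar a_i;\bar b_j)$ holds for $i<j$ and fails for $i=j$. Let $M$ be the Skolem hull of the first $\omega$ terms. Let $A$ and $A'$ be the hulls of $M\bar a_\omega\bar b_\omega$ and $M\bar a_{\omega+1}\bar b_{\omega+1}$. We view all three as elementary substructures of $\U_0$. By indiscernibility, $\tp(A/A')$ is finitely satisfiable in $M$, and there is an isomorphism $g:A'\to A$ over $M$ sending $\bar b_{\omega+1}$ to $\bar b_\omega$.

Finite satisfiability gives $A\cap A'=M$. It also shows that a component of $G$ which meets $G(A)$ and $G(A')$ meets $G(M)$, and likewise for $H$, using chains of flags. As $A$ and $A'$ are convex, it follows that $A\cup A'$ is convex. All symbols being unary, $\mathrm{id}_A\cup g$ is a homomorphism on $A\cup A'$. By Lemma \ref{lem:steps}(iv), $\phi(\bar a_\omega;\bar b_{\omega+1})$ implies $\phi(\bar a_\omega;\bar b_\omega)$, a contradiction.
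\end{proof}

\begin{lemma}\label{lem:types}
Let $M\prec\U_0$ be small. Two finite tuples which satisfy the same pp formulas over $M$ have the same type over $M$. The theory $T_0$ is equational and $\omega$-stable.
\end{lemma}
\begin{proof}
Call the tuples $\bar u$ and $\bar v$. Among all sequences of steps $M=A_0\subset\cdots\subset A_r$ such that $A_r$ contains one of them, choose one of least total cost. Say that $A_r$ contains $\bar u$. As $A_r\setminus M$ is finite, there is a homomorphism $f:A_r\to\U_0$ over $M$ with $f(\bar u)=\bar v$. We build convex sets $B_k\supseteq f(A_k)$, starting from $B_0=M$, according to the step from $A_k$ to $A_{k+1}$.
\begin{itemize}
\item[(a)] The image of the new vertex can be added to $B_k$ either by a step (a), or by steps (b)--(d).
\item[(b)] The image of the new mark has the end $f(z)\in B_k$. It can be added either by a step (b) at $f(z)$, or by steps (c) and (d).
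\item[(c)] The image of the new mark is either in $B_k$, or can be added by a step (c) at $f(\ell)$.
\item[(d)] The flag $f(e)$ of $B_k$ lies on the image of the new line. If that image is in $B_k$, then so are the images of the new marks, by Lemma \ref{lem:convex}(i). Otherwise they are exactly the marks added by a step (d) at $f(e)$.
\end{itemize}
Thus each step is replaced either by a single step of the corresponding kind, which adds the images of the new elements, or by a strictly cheaper sequence, possibly empty. Since $B_r$ contains $\bar v$, the second case never occurs. By induction and Lemma \ref{lem:steps}(i), $f$ is an isomorphism from $A_r$ onto $B_r$. It is therefore elementary.

By compactness, every $M$-definable set is a Boolean combination of instances of pp formulas, so $T_0$ is equational by Lemma \ref{lem:equation}. If $M$ is countable, there are only countably many finite sequences of steps up to isomorphism over $M$. So $T_0$ is $\omega$-stable by Lemma \ref{lem:steps}.
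\end{proof}

\bigskip
We now fix $n\geq 1$ and define $T_n$.

As $G(N_0)$ is a tree, we can colour its nodes by $\mathbb Z/2\mathbb Z$ in such a way that, for every flag $e$ on a line $\ell$,
\[\col(e)=\col(\ell)\iff e\text{ is unmarked on }\ell.\]
Let $X$ be the product of the set of vertices of $N_0$ with $\{1,\ldots,n+2\}$. Write $\pi$ for the first projection and $X_z$ for the fibre over $z$. An \emph{orientation} of a fibre is one of the two orbits of its alternating group on its enumerations. An injective $(n+1)$-tuple $\bar x$ in a fibre extends to a unique enumeration, and hence determines an orientation. Set $\sgn(\bar x)=0$ if it is the standard one, and $\sgn(\bar x)=1$ otherwise.

Let $R(\bar x;\bar y)$ hold if, for some flag $(a,c)$, the tuples $\bar x$ and $\bar y$ are injective $(n+1)$-tuples in $X_a$ and $X_c$ respectively, and
\[\sgn(\bar x)+\sgn(\bar y)=\col(a,c).\]
Let $N=(N_0,X,\pi,R)$. Neither $\col$ nor $\sgn$ is part of the language. We define $T_n$ as the theory of $X$ equipped with all relations that are $\emptyset$-definable in $N$.

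We work in a monster model $\U$ of $\Th(N)$ whose $L_0$-part $\U_0$ is a monster model too (a large special model will do). For $M\prec\U$, we write $M_0$ for its $L_0$-part. A line is determined by two of its points, and a mark by its line and its point. Thus every sort is the image of a power of $X$ under a $\emptyset$-definable partial function. Substituting such functions for parameter variables preserves equations, so we may use parameters from all sorts.

At each flag of $\U$, the relation $R$ defines a bijection between the orientations of the two fibres. Moreover:
\begin{itemize}
\item[$(*)$] Given a line $\ell$, the fibres over its vertices can be oriented so that $R$ matches the chosen orientations at the flags unmarked on $\ell$, and not at those marked on $\ell$.
\end{itemize}
In $N$, one takes the standard orientations and reverses them over the planes if $\col(\ell)=1$. The statement transfers to $\U$ for finitely many vertices of $\ell$ at a time, and then holds for all of them by compactness.

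Any even permutation of a fibre, extended by the identity, is an automorphism of $\U$. The next lemma supplies the other automorphisms that we need.

\begin{lemma}\label{lem:lift}
Every automorphism $\sigma$ of $\U_0$ extends to $\U$. If $M\prec\U$ and $\sigma$ fixes $M_0$ pointwise, then the extension can be chosen to fix $M$ pointwise.
\end{lemma}
\begin{proof}
Choose bijections $\sigma_z:X_z\to X_{\sigma(z)}$, taking the identity for $z\in M_0$ in the second case. For a flag $e=(a,c)$, set $\epsilon(e)=0$ if $\sigma_a$ and $\sigma_c$ carry the bijection defined by $R$ at $e$ to the one at $\sigma(e)$. Set $\epsilon(e)=1$ otherwise. We look for a function $\eta$ from the vertices to $\mathbb Z/2\mathbb Z$ such that
\[\epsilon(a,c)=\eta(a)+\eta(c)\]
for all flags $(a,c)$.

There is a solution on each line $\ell$: choose orientations on $\ell$ and $\sigma(\ell)$ as in $(*)$, and let $\eta(z)$ record whether $\sigma_z$ reverses them. Any solution can be changed by a constant. Within a block, treat the lines one at a time, moving outwards in the tree. By (G3), each new line shares with the previous ones only the two vertices of one flag. Both solutions have the same sum on these two vertices, so they agree there after adding a constant. This gives a solution on each block. As $H$ is a forest, the blocks can be treated in turn so that each shares at most one vertex with the previous ones. This gives a global solution.

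In the second case, $\epsilon$ vanishes on the flags of $M_0$. Vertices of $M_0$ in the same component of $H$ are linked by a chain of such flags, so $\eta$ takes the same value on them. Adding a constant on each component, we can make $\eta$ vanish on $M_0$.

Now compose $\sigma_z$ with a transposition whenever $\eta(z)=1$. The resulting maps, together with $\sigma$, preserve $R$.
\end{proof}

We can now prove (1). Let $M\prec\U$ be small, and let $\bar x,\bar x'\in X^n$ satisfy the same instances over $M$ of the equations
\[x_i=x_j,\qquad x_i=y,\qquad \phi(\pi(\bar x);\bar y)\quad(\phi\text{ a pp formula}).\]
By compactness, it suffices to show that $\bar x$ and $\bar x'$ are conjugate over $M$. By Lemmas \ref{lem:types} and \ref{lem:lift}, we may assume that $\pi(\bar x)=\pi(\bar x')$. The fibres over vertices of $M_0$ are contained in $M$, so the coordinates lying in those fibres agree. In any other fibre, the two tuples have the same pattern of equalities and at most $n$ distinct entries. Since the alternating group on $n+2$ letters is $n$-transitive, even permutations of those fibres send $\bar x$ to $\bar x'$. This proves (1). As $T_0$ is $\omega$-stable, the same argument shows that there are only countably many types in $X$ over a countable model. Hence $T_n$ is $\omega$-stable.

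\smallskip
For (2), fix a plane $c$ and an injective $(n+1)$-tuple $\bar y$ in $X_c$. Let $M\prec\U$ be any small model containing $\bar y$. We will find two types over $M$ that agree on all instances of semi-equations, but disagree on $R(\bar x;\bar y)$.

Let $\Sigma$ be the set of injective $(n+1)$-tuples lying in some fibre $X_a$, where $(a,c)$ is a flag whose block is not in $H(M_0)$. By (G2), such a point $a$ is obtained from $M_0$ by one step (b) at $c$. By Lemmas \ref{lem:steps} and \ref{lem:lift}, all such points are conjugate over $M$. Two tuples of $\Sigma$ in the same fibre that agree on $R(\bar x;\bar y)$ differ by an even permutation. Hence the tuples of $\Sigma$ realize exactly two types over $M$, and these are distinguished by $R(\bar x;\bar y)$.

Choose a line $\ell$ containing $c$ whose block is not in $H(M_0)$. Take distinct marks $m_0,m_1,\ldots$ of $\ell$, with ends $(a_i,c_i)$, such that $c_0=c$. The substructures generated by single marks are convex and isomorphic. So by Lemmas \ref{lem:steps} and \ref{lem:lift}, there are automorphisms $\tau_j$ of $\U$ with $\tau_j(m_j)=m_0$. They fix $\ell$ and send $c_j$ to $c$. Orient the fibres on $\ell$ as in $(*)$, and let $\bar x_i$ be an injective $(n+1)$-tuple in $X_{a_i}$ with the chosen orientation. Then $\tau_j(\bar x_i)\in\Sigma$ for all $i,j$.

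For fixed $j$, by $(*)$, the formula $R(\bar x_i;\tau_j^{-1}(\bar y))$ has one truth value for all $i\neq j$, and the other one for $i=j$. We can therefore restrict the indices to an infinite set, and name the two types $p$ and $q$, so that
\[\tau_j(\bar x_i)\models p\quad\text{for }i\neq j,\qquad \tau_j(\bar x_j)\models q.\]
If $\phi(\bar x;\bar b)$ belongs to $p$ and not to $q$, then
\[\models\phi(\bar x_i;\tau_j^{-1}(\bar b))\iff i\neq j,\]
so $\phi$ is not a semi-equation. Reversing the orientations of all the $\bar x_i$ exchanges the roles of $p$ and $q$. Thus $p$ and $q$ contain the same instances of semi-equations, and (2) is proved.

\bigskip
It remains to prove (3). We will expand $N$ to a structure which eliminates quantifiers in a language having only unary symbols.

Choose a ray in the tree $G(N_0)$ on which consecutive flags are disjoint, and direct all edges towards infinity along that ray. Every line now has a \emph{parent flag}, and every flag has a \emph{parent line}. No subtree $S(z)$ contains a tail of the ray, so $S(z)$ has a top node. This node is a line, which we call the \emph{home} of $z$. We also define the home of a line to be itself, and the home of a mark to be its line.

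Add the following symbols to $(N_0,X,\pi)$:
\begin{itemize}
\item the $n+2$ standard sections of $\pi$, and a predicate for the lines of colour $0$;
\item a function $\mu$ sending a vertex $z$ to the mark of its home that has end $z$;
\item functions $\alpha$ and $\beta$ sending a line to its marks which have as an end the point, respectively the plane, of its parent flag.
\end{itemize}
Call the result $N^+$. The colour of a flag can be read from any line on which it lies, so $R$ is definable in $N^+$. The following properties hold in $N^+$, and hence in all models of its theory.
\begin{itemize}
\item[(P1)] The relation ``$\ell'$ is the home of a vertex of the parent flag of $\ell$'' has no cycles.
\item[(P2)] The vertices with home $\ell$ are those that lie on $\ell$ and are not in its parent flag.
\item[(P3)] Every flag lies on the home of one of its two vertices.
\item[(P4)] Every flag is the parent flag of infinitely many lines on which it is marked, and of infinitely many on which it is unmarked. Every vertex belongs to flags of both colours.
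\end{itemize}
To see (P3), apply (P2) to the parent line of the flag.

\begin{lemma}\label{lem:qe}
The theory of $N^+$ eliminates quantifiers.
\end{lemma}
\begin{proof}
We can ignore $X$, which now consists of $n+2$ named copies of the set of vertices. Work in a monster model. Let $f$ be an isomorphism between small substructures, with domain $A$, and let $B\supseteq A$ be a set with $B\setminus A$ finite. We will extend $f$ to an injection on $B$ which preserves the predicates, their negations, and all equalities $g(b)=b'$, where $g$ is a function symbol and $b,b'\in B$. As $B$ can contain the values of finitely many given terms, saturation then shows that such isomorphisms form a back-and-forth system.

Adding finitely many elements, we may assume that $B$ is closed under taking homes, under $\mu,\alpha,\beta$, and under taking those ends of a mark that have the same home as the mark.

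First consider the elements of $B\setminus A$ whose home $\ell$ is in $A$. They are marks different from $\alpha(\ell)$ and $\beta(\ell)$, together with their two ends. Send these marks to distinct marks of $f(\ell)$ outside $f(A)$, and their ends accordingly. Those ends are outside $f(A)$, which is closed under $\mu$.

Next, treat the lines $\ell\in B\setminus A$ in turn, each together with the elements of $B$ of which it is the home. Let $(a,c)$ be the parent flag of $\ell$. By (P1), we can order the lines so that $f$ is already defined on $\{a,c\}\cap B$ when we come to $\ell$.

We claim that there is a flag $(a',c')$ of the same colour as $(a,c)$, with $a'=f(a)$ if $a\in B$, and $c'=f(c)$ if $c\in B$. If at most one of $a,c$ is in $B$, this follows from (P4). If both are, then by (P3) the flag lies on a line $\ell_0$ which is the home of one of them, and which has therefore been treated. By (P2), the marks of $\ell_0$ with ends $a$ and $c$ are among $\mu(a),\mu(c),\alpha(\ell_0),\beta(\ell_0)$, so $f$ is defined on them. It follows that $(f(a),f(c))$ is a flag on $f(\ell_0)$, and that it is marked there exactly when $(a,c)$ is marked on $\ell_0$. Since $\ell_0$ and $f(\ell_0)$ have the same colour, the claim is proved.

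By (P4) and saturation, there is a line $\ell'$, not yet in the range of $f$, with parent flag $(a',c')$, such that this flag is marked on $\ell'$ exactly when $(a,c)$ is marked on $\ell$. Then $\ell$ and $\ell'$ have the same colour. Send $\ell,\alpha(\ell),\beta(\ell)$ to $\ell',\alpha(\ell'),\beta(\ell')$, and send the other marks of $\ell$ in $B$ to distinct other marks of $\ell'$. Send the ends with home $\ell$ to the corresponding ends. The required equalities are preserved. The map remains injective because it commutes with taking homes.
\end{proof}

An atomic formula $\phi(\bar x;\bar y)$ of $N^+$ either involves only $\bar x$, or involves only $\bar y$, or has the form $s(x_i)=t(y_j)$ for terms $s$ and $t$. In each case, any two of its instances are equal or disjoint, so it is an equation. By Lemma \ref{lem:qe}, the structure induced by $N^+$ on $X$ has an equational theory. This theory expands $T_n$, which completes the proof of the Theorem.

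\smallskip

\begin{rem}
Some authors require each $\phi(\bar x;\bar y)$ to be a Boolean combination of equations in the same variables $(\bar x;\bar y)$. For fixed $\bar x$, this is equivalent to our definition, by a standard argument (compare \cite{Jun00}). Call a set closed if it is defined by an instance of an equation. Closed sets are stable under finite unions and intersections, so we can write
\[D=\phi(\U;\bar b)=C_0\setminus(C_1\setminus(\cdots\setminus C_k))\]
with the $C_i$ closed. By the chain condition, the intersection $C$ of the conjugates of $C_0$ over $\bar b$ is closed and $\bar b$-definable. It contains $D$, and $C\setminus D$ has a shorter expression of the same form. By induction, $D$ is a Boolean combination of $\bar b$-definable closed sets. If such a set is $\psi(\U;\bar b)=\theta(\U;\bar d)$, with $\theta$ an equation, then
\[\psi(\bar x;\bar y)\wedge\exists\bar z\,\forall\bar x'\,\bigl(\psi(\bar x';\bar y)\leftrightarrow\theta(\bar x';\bar z)\bigr)\]
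is an equation. One concludes by compactness in $\bar b$. So the Theorem holds with either definition.
\end{rem}

\begin{rem}
By Lemma \ref{lem:lift}, $N$ induces no new structure on $N_0$. Thus a finite cover of an equational structure need not be equational. Also, the definable sets of $N^+$ are Boolean combinations of sets whose conjugates are equal or disjoint, so the expansion in (3) is even one-based.
\end{rem}

\begin{rem}
The theories $T_n$ interpret infinitely branching trees and have infinite Morley rank. Our argument does not decide the two questions for theories of finite Morley rank.
\end{rem}

\end{document}
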